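\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathscr{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\Mod}{Mod}

\title[Horoballs and strict convexity]{Horoballs and strict convexity in domains biholomorphic to Teichm\"{u}ller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gupta and Seshadri that a bounded domain biholomorphic to the Teichm\"{u}ller space of a closed surface of genus $g\ge 2$ has no locally strictly convex boundary point. The proof combines a Cauchy estimate with the connectedness of the curve graph, and makes no use of automorphisms.
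\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the Teichm\"{u}ller space of a closed surface of genus $g\ge 2$. By the work of L. Bers \cite{Bers} there are bounded domains in $\C^{3g-3}$ biholomorphic to $\T$, and one can ask how much convexity such a domain may have. K.-T. Kim \cite{Kim} showed that the domains constructed by Bers are not convex, and V. Markovic \cite{Mark} ruled out all bounded convex realizations.

This paper concerns the local form of the question. Write $B(p,r)$ for the open Euclidean ball of radius $r$ about $p$. A convex domain is \textit{strictly convex} if there is no line segment in its boundary. A domain $\om$ is \textit{locally strictly convex} at $p\in\partial\om$ if $\om\cap B(p,r)$ is strictly convex for some $r>0$. No smoothness of $\partial\om$ is assumed.

We give a new proof of the following theorem of S. Gupta and H. Seshadri \cite{GS}.

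\begin{thm}\label{thm1}
Let $g\ge 2$, and let $\om\subset\C^{3g-3}$ be a bounded domain biholomorphic to $\T$. Then $\om$ is not locally strictly convex at any boundary point.
\end{thm}

As in \cite{GS}, one deduces a result of S.-T. Yau (see p.~328 of \cite{Yau}):

\begin{thm}\label{thm2}
For $g\ge2$, no bounded domain with $C^2$-smooth boundary is biholomorphic to $\T$.
\end{thm}

The proof in \cite{GS} has two steps. Ergodicity of the Teichm\"{u}ller flow and a study of harmonic measure show that an orbit of $\mathrm{Aut}(\om)$ accumulates at any locally strictly convex point. Rescaling at an Alexandroff smooth point then produces a one-parameter group of automorphisms, although $\mathrm{Aut}(\T)$ is discrete by a theorem of H. Royden.

Both steps have since been shortened. The first can be done with a peak function and a Liouville theorem for complete quotients of finite volume; see L. Kuai, K. Liu and Y. Wu \cite[Lemma 6.3]{KLW}, and X. Pu and L. Wang \cite[Proposition 2.7]{PW2}. The second can be done by taking limits of conjugated translations at a point with a unique supporting hyperplane; see \cite[\S7]{KLW} and \cite[Lemma 8.12]{TG}. This combination is the simplest earlier proof known to us.

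The argument below needs neither step. It involves no group action, finiteness of volume, potential theory or normal family, and no choice of a regular boundary point. It uses four classical facts, stated in \S2: the existence of Teichm\"{u}ller disks, Royden's Schwarz lemma for the Teichm\"{u}ller metric, Kerckhoff's distance formula, and the connectedness of the curve graph.
\vspace{2mm}

\textbf{Outline of proof:} A simple closed curve determines a nested family of \textit{horoballs} in $\T$, consisting of the surfaces on which the curve is the core of a long cylinder. Near a locally strictly convex point, deep horoballs have uniformly small Euclidean diameter. We see this by shrinking a piece of a Teichm\"{u}ller disk by the Euclidean factor $\frac12$ toward its center. On the other hand, horoballs of disjoint curves meet, however deep they are. Any two points close to $\partial\om$ are therefore joined by a chain of horoballs, whose inner links can be made as deep as we please without increasing their number. This collapses $\partial\om$ to a single point.

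Several of these ideas have precedents. Horospheres in a globally strictly convex domain shrink to a point; this underlies the Wolff--Denjoy theorem of M. Budzy\'{n}ska \cite{Bud} and M. Abate and J. Raissy \cite{AR}, and Lemma \ref{mid} is a local version of the convexity estimates used in that subject. J. Liu and H. Wang \cite{LW} used a localization of the Kobayashi metric to exclude locally log-type convex points. Horoballs appear as limits of Teichm\"{u}ller balls in the work of M. Fortier Bourque and K. Rafi \cite{FBR}; we prove directly the variant that we need. Chains of disjoint curves, or of commuting Dehn twists, are a familiar obstruction to hyperbolic behavior of the mapping class group, as in \cite{AAS}.
\vspace{2mm}

\textbf{Note:} Stronger statements than Theorem \ref{thm1} are now known, and we do not reprove them. Pu and Wang \cite[Theorem 1.15]{PW1} excluded local convexity at a local holomorphic peak point. Taking that result as an input, L. Kuai, J. Liu, X. Pu and L. Wang \cite{KLPW} excluded all locally convex points, as was conjectured in \cite{GS}.

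\section{Preliminaries}

\subsection{The Teichm\"{u}ller metric and Teichm\"{u}ller disks}

Let $S$ be a closed oriented surface of genus $g\ge2$. The points of $\T$ are Riemann surfaces marked by $S$. The Teichm\"{u}ller distance $d(X,Y)$ is the infimum of $\frac12\log K$ over all $K$-quasiconformal maps $X\to Y$ that respect the markings up to homotopy. We write $B_\T(X,R)$ for the \textit{closed} ball of radius $R$ about $X$ in this metric. The unit disk $\Delta\subset\C$ carries the Poincar\'{e} distance $\rho$, normalized by
$$\rho(0,\zeta)=\frac12\log\frac{1+|\zeta|}{1-|\zeta|}.$$

The following is standard; see Chapter V of \cite{Lehto}.

\begin{thm}[Teichm\"{u}ller disks]\label{disks}
The metric $d$ induces the topology of $\T$, and its closed balls are compact. For any $X,Y\in\T$ there is a holomorphic isometric embedding $\phi:(\Delta,\rho)\to(\T,d)$ with $\phi(0)=X$ and $Y\in\phi(\Delta)$. In particular, $X$ and $Y$ are joined by a geodesic segment.
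\end{thm}

We also need the Schwarz lemma contained in the equality of the Teichm\"{u}ller and Kobayashi metrics.

\begin{thm}[Royden \cite{Royd}]\label{royden}
If $\psi:\Delta\to\T$ is holomorphic, then $d(\psi(0),\psi(\zeta))\le\rho(0,\zeta)$ for all $\zeta\in\Delta$.
\end{thm}

\subsection{Curves and horoballs}

A \textit{curve} is an isotopy class of homotopically nontrivial simple closed curves on $S$. Two curves are \textit{disjoint} if they have disjoint representatives. In particular, a curve is disjoint from itself.

\begin{thm}[{Connectedness of the curve graph \cite[Theorem 4.3]{FM}}]\label{graph}
For any curves $\alpha,\beta$ there are curves $\alpha=\alpha_1,\dots,\alpha_n=\beta$ such that $\alpha_i$ and $\alpha_{i+1}$ are disjoint for $1\le i<n$.
\end{thm}

Let $A_m=\{\zeta\in\C/\Z : 0\le\operatorname{Im}\zeta\le m\}$. The \textit{modulus} $\Mod_X(\alpha)$ is the supremum of those $m$ for which a neighborhood of $A_m$ embeds holomorphically in $X$ with core curve $\alpha$. It is positive and finite, and its reciprocal is the extremal length of $\alpha$ on $X$.

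\begin{thm}[{Kerckhoff \cite[Theorem 4]{Ker}}]\label{kerck}
For all $X,Y\in\T$,
$$e^{2d(X,Y)}=\sup_\alpha\frac{\Mod_Y(\alpha)}{\Mod_X(\alpha)}.$$
\end{thm}

Fix a basepoint $o\in\T$ for the rest of the paper.

\begin{defn}
The \textit{horoball} of a curve $\alpha$ at depth $R>0$ is
$$H(\alpha,R)=\{X\in\T : \Mod_X(\alpha)>e^{2R}\Mod_o(\alpha)\}.$$
\end{defn}

\begin{lem}\label{horo}
Let $R,R'>0$.
\begin{enumerate}
\item The union of the horoballs $H(\alpha,R)$ over all curves $\alpha$ is $\T\setminus B_\T(o,R)$.
\item If $\alpha$ and $\beta$ are disjoint, then $H(\alpha,R)$ meets $H(\beta,R')$.
\item Any two points of $H(\alpha,R)$ lie in a common closed Teichm\"{u}ller ball contained in $H(\alpha,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) restates Theorem \ref{kerck}. For (2), take disjoint annuli in $S$ with cores $\alpha$ and $\beta$, and a Riemannian metric on $S$ in which both are flat cylinders of sufficiently large modulus. Its conformal class lies in both horoballs.

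For (3), let $X,Y\in H(\alpha,R)$. For some $m>e^{2R}\Mod_o(\alpha)$ there are holomorphic embeddings $a:A_m\to X$ and $b:A_m\to Y$ with core $\alpha$. After composing $b$ with $\zeta\mapsto im-\zeta$ if necessary, they give $\alpha$ the same orientation. By isotopy extension and the uniqueness of tubular neighborhoods, there is a diffeomorphism $f:X\to Y$ that respects the markings and satisfies $f\circ a=b$. It is conformal on $a(A_m)$, and by compactness it is $K$-quasiconformal for some $K\ge1$.

Form a marked surface $Z$ from $X$ by replacing the cylinder $a(A_m)$ with $A_{Km}$. Let $h:X\to Z$ be the vertical stretch by $K$ on this cylinder and the identity elsewhere. Then $h$ is $K$-quasiconformal. So is $h\circ f^{-1}$, because $f$ is conformal inside the cylinder and $h$ is conformal outside it. Hence $X$ and $Y$ lie in $B_\T(Z,\frac12\log K)$. By Theorem \ref{kerck}, every $W$ in this ball satisfies
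$$\Mod_W(\alpha)\ge\Mod_Z(\alpha)/K\ge m,$$
and so lies in $H(\alpha,R)$.
\end{proof}

\section{Small horoballs}

From now on $\om\subset\C^{3g-3}$ is a bounded domain, identified with $\T$ by a biholomorphism. It thus carries both the distance $d$ and the Euclidean distance $|z-w|$. Convexity is used only to prove the following statement.

\begin{prop}[Small horoballs]\label{small}
Suppose that $p\in\partial\om$ and that $\om\cap B(p,4r)$ is strictly convex. For every $\delta>0$ there is a depth $R(\delta)>0$, independent of the curve $\alpha$, such that any horoball $H(\alpha,R(\delta))$ meeting $B(p,r)$ has Euclidean diameter at most $\delta$.
\end{prop}

\subsection{Basic setup}

Let $p$ and $r$ be as in the proposition, and let $\ep>0$. We write

\begin{itemize}
\item $U=\om\cap B(p,4r)$,
\item $D$ for the Euclidean diameter of $\om$,
\item $M_\ep=\{\frac12(u+v) : u,v\in\overline U,\ |u-v|\ge\ep\}$.
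\end{itemize}

If a segment in $\overline U$ has its midpoint on $\partial U$, then by convexity the whole segment lies in $\partial U$. Strict convexity therefore makes $M_\ep$ a \textit{compact subset of $\om$}.

\subsection{A midpoint estimate}

\begin{lem}\label{mid}
For each $0<\ep\le r$ there is $R>0$ such that
$$d(o,z)\le d(z,w)+R$$
whenever $z,w\in\om$ satisfy $|z-p|<2r$ and $|w-z|\ge\ep$.
\end{lem}

\begin{proof}
Let $\phi:\Delta\to\om$ be a Teichm\"{u}ller disk through $w$ with $\phi(0)=z$. Choose $\zeta_0\in\Delta$ of least absolute value such that $|\phi(\zeta_0)-z|\ge\ep$, and put $s=|\zeta_0|$. Then $\rho(0,s)\le d(z,w)$, and $|\phi(\zeta)-z|\le\ep$ for $|\zeta|\le s$.

Define $t\in(s,1)$ by $D(t-s)=\ep(1-t)$, or equivalently by
\begin{equation}\label{t}
\frac{1-s}{t-s}=1+\frac D\ep .
\end{equation}
Cauchy's estimate for $\phi-z$ gives $|\phi'(\zeta)|\le D/(1-|\zeta|)$. Integrating along radii, we get
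$$|\phi(\zeta)-z|\le\ep+\frac{D(t-s)}{1-t}=2\ep\qquad\text{for }|\zeta|\le t.$$
So $\phi$ maps the disk $|\zeta|\le t$ into $U$. Since $U$ is convex,
$$\psi(\zeta)=\tfrac12\bigl(z+\phi(t\zeta)\bigr)$$
defines a holomorphic map $\Delta\to\om$. It sends $0$ to $z$, and it sends $\zeta_0/t$ to a point $q\in M_\ep$. By Theorem \ref{royden} and \eqref{t},
$$d(z,q)\le\frac12\log\frac{t+s}{t-s}\le\frac12\log\frac{1+s}{t-s}=\rho(0,s)+\frac12\log\Bigl(1+\frac D\ep\Bigr).$$
The compact set $M_\ep$ lies in a ball $B_\T(o,R_0)$, where $R_0$ does not depend on $z$ or $w$. The lemma follows with $R=R_0+\frac12\log(1+D/\ep)$.
\end{proof}

\subsection{Proof of Proposition \ref{small}}

Put $\ep=\min\{r,\delta/4\}$, and let $R=R(\delta)$ be the constant of Lemma \ref{mid}. Suppose that $x\in H(\alpha,R)\cap B(p,r)$, and let $y$ be any point of $H(\alpha,R)$. It suffices to show that $|x-y|<2\ep$.

By parts (3) and (1) of Lemma \ref{horo}, the points $x$ and $y$ lie in a ball $B_\T(z,\ell)$ that is disjoint from $B_\T(o,R)$. Since $o$ and $z$ are joined by a geodesic, this gives
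\begin{equation}\label{far}
d(o,z)>\ell+R.
\end{equation}

If $|x-z|\ge\ep$, then a geodesic from $x$ to $z$ contains a point $z'$ with $|x-z'|=\ep$. As $|z'-p|<2r$, Lemma \ref{mid} applies to the pair $z',x$, and
$$d(o,z)\le d(o,z')+d(z',z)\le R+d(x,z')+d(z',z)=R+d(x,z).$$
Since $d(x,z)\le\ell$, this contradicts \eqref{far}. Hence $|x-z|<\ep$, and in particular $|z-p|<2r$.

If $|y-z|\ge\ep$, Lemma \ref{mid} now gives $d(o,z)\le d(z,y)+R\le\ell+R$, which again contradicts \eqref{far}. Hence $|y-z|<\ep$, and so $|x-y|<2\ep$. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{A chain of horoballs: Proof of Theorem \ref{thm1}}

Suppose that $\om\cap B(p,4r)$ is strictly convex for some $p\in\partial\om$ and $r>0$. Fix $0<\delta<r/4$, and let $R=R(\delta)$ be given by Proposition \ref{small}. The ball $B_\T(o,R)$ is compact, so every point of $\partial\om$ lies in the Euclidean closure of
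$$E=\om\setminus B_\T(o,R).$$
Choose $x\in E$ with $|x-p|<\delta$, and let $y\in E$ be arbitrary.

By Lemma \ref{horo}(1) there are curves $\alpha,\beta$ with $x\in H(\alpha,R)$ and $y\in H(\beta,R)$. Join them by a sequence $\alpha=\alpha_1,\dots,\alpha_n=\beta$ as in Theorem \ref{graph}. With $n$ now fixed, put $R'=R(\delta/n)$ and consider the chain
$$H(\alpha,R),\quad H(\alpha_1,R'),\quad\dots,\quad H(\alpha_n,R'),\quad H(\beta,R).$$
Consecutive members meet, by Lemma \ref{horo}(2). Proposition \ref{small} bounds the Euclidean diameter of any member that meets $B(p,r)$. The bound is $\delta$ for the two outer members and $\delta/n$ for the $n$ inner ones, for a total of $3\delta$.

The first member meets $B(p,r)$, as it contains $x$. If each of the first $k$ members meets $B(p,r)$, then their union has diameter at most $3\delta$, and so lies in $B(p,4\delta)\subset B(p,r)$. The next member, if there is one, then meets $B(p,r)$ as well. By induction the whole chain lies in $B(p,4\delta)$, and in particular $|y-p|<4\delta$.

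Thus $E\subset B(p,4\delta)$, and every point of $\partial\om$ is within $4\delta$ of $p$. Letting $\delta\to0$ gives $\partial\om=\{p\}$. This is impossible, since a real line through a point of a bounded domain meets the boundary at least twice. \qed

\subsection{Smooth boundary: Proof of Theorem \ref{thm2}}

We repeat the deduction made in \cite{GS}. Let $\om$ be a bounded domain with $C^2$-smooth boundary, and let $p\in\partial\om$ be farthest from the origin. The sphere of radius $|p|$ about the origin encloses $\om$ and touches $\partial\om$ at $p$. Hence the second fundamental form of $\partial\om$, taken with respect to the inward normal, is positive definite at $p$. Near $p$, the domain is therefore the region above the graph of a function with positive definite Hessian, and its intersection with a small ball about $p$ is strictly convex. By Theorem \ref{thm1}, $\om$ is not biholomorphic to $\T$. \qed

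\end{document}
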